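\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Not}[thm]{Notation}

\begin{document}

\title{A Splitter Theorem for Simple Near-Bipartite Bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A brick is {\it near-bipartite} if deleting some pair $R$ of its edges leaves a bipartite matching covered graph. Kothari and Carvalho proved that, outside eleven infinite families, a simple near-bipartite brick can be reduced to a smaller one, with the same pair $R$, by deleting an edge and taking the retract.

We strengthen their result to a splitter theorem. Let $J$ and $G$ be simple near-bipartite bricks such that $J$ is a matching minor of $G$ in which $R$ survives. We prove that the edge can be chosen so that the smaller brick still contains $J$, unless $G$ arises from $J$ by inserting, in an explicitly described way, at most two ladders or partial biwheels next to $R$. No hypothesis on $J$ is needed. We recover the eleven families as a consequence, and give examples in which the insertions cannot be avoided.
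\end{abstract}

\tableofcontents

\bigskip
This paper continues the work of Kothari and Carvalho \cite{kc}. The first section reviews their theorem and the splitter theorems known for bricks and braces, and then states our result. Undefined terms are used as in \cite{kc,lp}. Graphs are loopless, but may have parallel edges.

\section{Brick Generation and Splitter Theorems}

A connected graph on two or more vertices is {\it matching covered} if each edge lies in a perfect matching. A {\it brick} is a nonbipartite matching covered graph without nontrivial tight cuts; equivalently, it is a $3$-connected bicritical graph \cite{elp}.

To {\it bicontract} a vertex of degree two with distinct neighbours is to contract both of its edges. In the opposite direction, to {\it bi-split} a vertex is to share its edges between two new vertices, each receiving at least one, and to join both to a new {\it middle vertex}. The {\it retract} of a matching covered graph results from bicontracting for as long as possible. An edge $e$ of a brick $G$ is {\it thin} if $G-e$ is matching covered and its retract is a brick. It is {\it strictly thin} if, moreover, $G$ and this retract are simple.

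Carvalho, Lucchesi and Murty \cite{clm06} showed that $K_4$, $\overline{C_6}$ and the Petersen graph are the only bricks without thin edges. The simple bricks without strictly thin edges were found by Norine and Thomas \cite{nt}; see also \cite{clm08}. Norine and Thomas also proved a {\it splitter theorem}, in the spirit of Seymour \cite{sey}: apart from certain exceptions, the reductions can be chosen to preserve a prescribed brick as a matching minor. McCuaig \cite{mcc} had done the same for braces. See \cite{clm15} for a version of his theorem in terms of thin edges, and \cite{hat} for a splitter theorem for digraphs.

\subsection{Near-Bipartite Bricks}

An {\it $R$-graph} is a nonbipartite matching covered graph $G$ with a distinguished pair of edges $R=\{\alpha,\beta\}$ such that $H:=G-R$ is bipartite and matching covered. An {\it $R$-brick} is an $R$-graph that is a brick.

\begin{Not}
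The colour classes of $H$ are $A$ and $B$, where $\alpha$ has both ends in $A$ and $\beta$ has both ends in $B$. These four ends are the {\it roots}. Similarly, $H'$ stands for $G'-R$, and so on. Isomorphisms are required to carry $R$ to $R$.
\end{Not}

A perfect matching of $G$ contains both edges of $R$ or neither. An edge $e$ of $H$ is {\it $R$-compatible} if $G-e$ is an $R$-graph; that is, if $H-e$ is matching covered and some perfect matching of $G-e$ contains $R$. An edge is ({\it strictly}) {\it $R$-thin} if it is $R$-compatible and (strictly) thin. The following is a special case of a result of Carvalho, Lucchesi and Murty \cite{clm99}; it is stated in this form in \cite{k,kc}.

\begin{thm}\label{thm:clm}
The only $R$-bricks without $R$-compatible edges are $K_4$ and $\overline{C_6}$.
\end{thm}

Kothari \cite{k} proved that every other $R$-brick has an $R$-thin edge. The bricks without strictly $R$-thin edges are built from two kinds of bipartite graphs, which we describe next.

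\subsection{Ladders, Partial Biwheels and the Eleven Families}

For $k\ge0$, take a path $v_0v_1\dots v_{2k+1}$, called the {\it spine}. Its {\it corners} are
\[ u:=v_0,\qquad a:=v_1,\qquad b:=v_{2k},\qquad w:=v_{2k+1}. \]
We call $u$ and $w$ the {\it free corners}, and $v_1,\dots,v_{2k}$ the {\it interior} vertices.

\medskip\noindent{\sc Ladders.}
The graph $L_k$ consists of the spine and the {\it chords} $v_{2i}v_{2i+3}$ for $0\le i\le k-1$. Its {\it rungs} are the edges $v_{2i}v_{2i+1}$.

\medskip\noindent{\sc Partial Biwheels.}
The graph $W_k$ consists of the spine and the {\it chords} $uv_{2i+1}$ and $wv_{2i}$ for $1\le i\le k-1$.

\medskip
For $k\ge2$ these are the ladders and partial biwheels of \cite{kc}, and $L_2=W_2$. We also need the degenerate cases: $L_1$ is a $4$-cycle, $W_1$ is the path $uabw$, and $L_0=W_0$ is a single edge with $a=w$ and $b=u$.

Let $K_1$ and $K_2$ be disjoint ladders or partial biwheels of order at least six, where $K_i$ has corners $u_i,a_i,b_i,w_i$. The class $\mathcal N$ consists of $K_4$ and the following graphs.
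\begin{enumerate}[(N1)]
\item $K_1$ with the edges $\alpha=a_1w_1$ and $\beta=b_1u_1$ (prisms, M\"obius ladders and truncated biwheels).
\item $K_1$ with two new vertices $a_2,b_2$ and the edges $\alpha=a_1a_2$, $\beta=b_1b_2$, $u_1a_2$, $w_1b_2$ and $a_2b_2$ (staircases and pseudo-biwheels).
\item $K_1\cup K_2$ with the edges $\alpha=a_1a_2$ and $\beta=b_1b_2$, after identifying $u_1$ with $u_2$ and $w_1$ with $w_2$ (the three families of type I).
\item $K_1\cup K_2$ with the edges $\alpha=a_1a_2$, $\beta=b_1b_2$, $u_1w_2$ and $w_1u_2$ (the three families of type II).
\end{enumerate}

The main result of Kothari and Carvalho \cite{kc} reads as follows.

\begin{thm}{\sc [Strictly $R$-thin Edge Theorem]}\label{thm:kc}
Every simple $R$-brick without strictly $R$-thin edges belongs to $\mathcal N$.
\end{thm}

Thus every simple $R$-brick is generated, within the class, from some member of $\mathcal N$. The theorem gives no control over the bricks met along the way. The theorem of Norine and Thomas gives such control, but its intermediate bricks need not be near-bipartite. More recent work counts removable edges in near-bipartite bricks \cite{zlwy} and thin edges in braces \cite{zl}; these counts do not concern a prescribed minor. Our aim is to preserve simplicity, the pair $R$ and a prescribed minor simultaneously.

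\subsection{$R$-minors and Elongations}

A subgraph $\Gamma$ of $G$ is {\it conformal} if $G-V(\Gamma)$ has a perfect matching. We call $J$ an {\it $R$-minor} of $G$, and write $J\preceq G$, if a copy of $J$ can be obtained from a conformal subgraph containing $R$ by bicontractions, each of which involves at most one root and is applied to a vertex that is not a root. In other words, $J$ is a matching minor of $G$ in which both edges of $R$ survive. Any sequence of reductions by $R$-thin edges produces an $R$-minor, so these are the only minors one can hope to preserve.

An {\it $R$-configuration} of a simple $R$-brick $G$ is a copy of $L_k$ or $W_k$ in $H$, with $k\ge2$, such that $a$ and $b$ are roots and all interior vertices are cubic in $G$. This is the notion of \cite{kc}, without its requirement that certain edges be thin. Reversing the spine if necessary, we take $a,w\in A$. There are at most two $R$-configurations, and they can share only free corners (Proposition~\ref{prop:disjoint}).

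The {\it remnants} of $W_k$ are $W_0,W_1,\dots,W_k$. The {\it remnants} of $L_k$, for $k\ge1$, are $W_1$ and the graphs $L_i$ with $i\le k$ and $i\equiv k\pmod 2$. To {\it replace} an $R$-configuration $K$ by a remnant $K'$ is to delete the interior of $K$, insert $K'$ with the same free corners, and reattach $\alpha$ and $\beta$ at the corners $a$ and $b$ of $K'$. We require that the four roots stay distinct.

\begin{Def}\label{def:elong}
A simple $R$-brick $G$ is an {\it elongation} of a simple $R$-brick $J$ if a copy of $J$ can be obtained from $G$ by performing each of the following steps once:
\begin{enumerate}[(E1)]
\item replace each $R$-configuration by one of its remnants (possibly by itself);
\item take the retract;
\item for each remnant that is $W_0$ or $W_1$, either keep or delete its edge $ab$.
\end{enumerate}
\end{Def}

As we shall see, step (E2) bicontracts only free corners of remnants $W_1$. So $G$ and $J$ agree outside the configurations and their immediate neighbours.

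\subsection{The Main Theorem}

\begin{thm}{\sc [$R$-Splitter Theorem]}\label{thm:main}
Let $J$ and $G$ be simple $R$-bricks with $J\preceq G$. Suppose that $G$ has no strictly $R$-thin edge $e$ such that $J$ is an $R$-minor of the retract of $G-e$. Then:
\begin{enumerate}[(i)]
\item every $R$-compatible edge $e$ with $J\preceq G-e$ lies in an $R$-configuration, and
\item $G$ is an elongation of $J$.
\end{enumerate}
\end{thm}

In particular, the desired edge exists whenever $J$ is a proper $R$-minor and $G$ has no $R$-configuration; for instance, when neither end of $\alpha$ is cubic. An elongation of $J$ has $J$ as an $R$-minor, and $\preceq$ is transitive (Lemmas~\ref{lem:replace} and~\ref{lem:model}). Induction therefore gives a generation procedure that starts from any prescribed brick, and in which the exceptional step occurs only once.

\begin{thm}
Let $J$ and $G$ be simple $R$-bricks. Then $J\preceq G$ if and only if there are simple $R$-bricks $G_1,\dots,G_k$ such that:
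\begin{enumerate}[(i)]
\item $G_1$ is an elongation of $J$,
\item $G_k=G$, and
\item each $G_{i-1}$ is the retract of $G_i-e_i$ for some strictly $R$-thin edge $e_i$ of $G_i$.
\end{enumerate}
\end{thm}

For braces, a proper matching minor that is a simple brace is always preserved by some thin edge \cite{clm15}. The analogous statement for $R$-minors and $R$-thin edges is false (Proposition~\ref{prop:nothin}). For this reason we cannot start from a thin edge theorem, as is done in \cite{clm08,kc}.

Our proof does not use the main theorems of \cite{k,kc}, but it owes two ideas to earlier work. Improving an edge by exchanging it for one inside a barrier comes from \cite{clm06,k}. Following parallel edges along a ladder or a partial biwheel comes from \cite{clm08,kc}.

\medskip\noindent{\bf Organization of this paper:}
Section~\ref{sec:conf} develops $R$-configurations, states three auxiliary theorems and outlines the proof. These theorems are proved in Sections~\ref{sec:minors}, \ref{sec:thin} and~\ref{sec:parallel}. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}, deduce Theorem~\ref{thm:kc}, and present the examples.

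\section{$R$-configurations}\label{sec:conf}

\subsection{Free Sets}

The {\it surplus} of a subset $X$ of a colour class is $|N(X)|-|X|$, where edges of $R$ are ignored. We write $F/Z$ for the graph obtained from $F$ by shrinking $Z$ to a vertex. The following standard facts \cite{lov,lp} about a bipartite graph $F[A,B]$ with $|A|=|B|\ge2$ will be used freely.
\begin{enumerate}[(F1)]
\item $F$ is matching covered if and only if every nonempty proper subset of $A$ (equivalently, of $B$) has positive surplus. In that case $F-x-y$ has a perfect matching for all $x\in A$ and $y\in B$, and adding edges between $A$ and $B$ keeps $F$ matching covered.
\item Bi-splitting keeps any graph matching covered. Hence, if $F$ has minimum degree at least two and some bicontractions make it matching covered, then $F$ is matching covered.
\item If $X$ has surplus one and $Z=X\cup N(X)$, then $F$ is matching covered if and only if $F/Z$ and $F/\overline Z$ are. When $F$ is matching covered, the shores of any nontrivial tight cut are $X\cup N(X)$ and $Y\cup N(Y)$ for some $X\subset A$ and $Y\subset B$ of surplus one.
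\item Let $M$ be a perfect matching. Direct the other edges from $A$ to $B$ and contract $M$. The resulting digraph is strongly connected if and only if $F$ is matching covered.
\end{enumerate}

A {\it free set} is a nonempty subset of $A$ or of $B$ that contains no root.

\begin{prop}\label{prop:free}
Let $G$ arise from a bipartite matching covered graph $H[A,B]$ by adding an edge $\alpha$ inside $A$ and an edge $\beta$ inside $B$. Then $G$ is a brick if and only if every free set has surplus at least two.
\end{prop}
\begin{proof}
If a free set $X$ has surplus one, then deleting two vertices of $N(X)$ leaves no perfect matching. So $G$ is not bicritical.

Suppose that all free sets have surplus at least two. By Hall's Theorem, some perfect matching $M$ of $G$ contains $R$, so $G$ is an $R$-graph. A nontrivial tight cut of $G$ is tight in $H$; let $X$ and $Y$ be as in (F3). Neither is free. Hence $X$ contains $i\ge1$ roots, and $N(X)=B-Y$ contains $j\le1$ roots. Then $M$ has $1+i-j$ edges of $H$ in the cut, and $\beta$ is in the cut if $j=1$. So $M$ has at least two edges in the cut, a contradiction.
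\end{proof}

\subsection{Two Distinct $R$-configurations}

The next statement has counterparts in \cite{kc}. We prove it since our definition is wider.

\begin{prop}\label{prop:disjoint}
Let $K$ be an $R$-configuration of a simple $R$-brick $G$.
\begin{enumerate}[(i)]
\item If a free corner is a root, or has all its $H$-neighbours in $K$, then $V(K)=V(G)$ and both free corners are roots.
\item The interior of any other $R$-configuration is disjoint from $K$.
\end{enumerate}
In particular, $G$ has at most two $R$-configurations.
\end{prop}
\begin{proof}
(i) If $u$ is a root, then $B-V(K)$ is empty, as otherwise it is a free set of surplus at most one. If all $H$-neighbours of $u$ are in $K$, then $B\cap V(K)$ has surplus zero. In either case $V(K)=V(G)$. The only interior roots are $a$ and $b$, so the other roots are $u$ and $w$. The argument for $w$ is symmetric.

(ii) Let $K'$ be an $R$-configuration with $E(K')\not\subseteq E(K)$, and suppose that its interior meets $K$. This interior is a path that meets every edge of $K'$, and all edges of $H$ incident with it lie in $K'$. So one of its vertices is incident both with an edge of $K$ and with an edge $g\in E(K')-E(K)$. That vertex is a free corner of $K$, say $u$. It is cubic, so it is not a root and $g$ is its only edge outside $K$. Now $g$ lies in a $4$-cycle of $K'$. This cycle leaves $u$ through two interior vertices of $K$, so $g=uw$. This contradicts (i).

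Thus the interior of $K'$ misses $K$. In particular $K$ and $K'$ are edge-disjoint, and the same argument applies with their roles exchanged. As one of two distinct configurations has an edge outside the other, (ii) follows. Finally, each interior contains two of the four roots.
\end{proof}

\subsection{Remnants}

\begin{lem}\label{lem:replace}
Let $G'$ arise from a simple $R$-brick $G$ by step (E1). Then $G'\preceq G$. If $e$ is an edge of $H'$ outside the remnants, then $G'-e\preceq G-e$; and if $H'-e$ is matching covered, then so is $H-e$.
\end{lem}
\begin{proof}
A configuration $K$ has a spanning subgraph that arises from its remnant $K'$ by replacing edges with odd paths. For $K'\in\{W_0,W_1\}$, take the spine. To pass from $L_k$ to $L_i$ with $i\ge1$, delete the rungs $v_{2j}v_{2j+1}$ with $1\le j\le k-i$. To pass from $W_k$ to $W_i$ with $i\ge1$, delete the chords at $v_2,\dots,v_{2(k-i)+1}$. This proves the last assertion.

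Unless $K'=W_0$, all four corners are retained, and bicontractions produce $K'$. To obtain $W_0$, first pass to $L_2$, then delete $v_0v_1$ and $v_2v_3$, and bicontract $v_2$ and $v_3$. None of these operations involves $e$.
\end{proof}

\begin{lem}\label{lem:table}
Let $F$ be an $R$-graph. Let $K$ be a copy of $L_k$ or $W_k$ in $F-R$, with $k\ge1$, such that $a$ and $b$ are roots and the interior is cubic in $F$. Let $e\in E(K)$ be $R$-compatible. Then $e$ appears in the table below. Each nonempty set $X$ listed with $e$ is free and has surplus one in $F-e$. Shrinking the sets $X\cup N(X)$ in $F-e$, and discarding parallel copies of edges of $K$, replaces $K$ by $K'$. If $k\ge2$, parallel copies do arise.
\[
\begin{array}{c|l|l|c}
K&e&\text{sets}&K'\\ \hline
L_k&v_{2i}v_{2i+1},\ 0<i<k&\{v_{2i}\},\ \{v_{2i+1}\}&L_{k-2}\\
L_k&v_{2i}v_{2i+3}&\{v_2,v_4,\dots,v_{2i}\},\ \{v_{2i+3},v_{2i+5},\dots,v_{2k-1}\}&W_1\\
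W_k&v_{2i}v_{2i+1},\ 0<i<k&\{v_2,v_4,\dots,v_{2i}\},\ \{v_{2i+1},v_{2i+3},\dots,v_{2k-1}\}&W_0\\
W_k&\text{chord at interior }v_j&\{v_j\}&W_{k-1}
\end{array}
\]
\end{lem}
\begin{proof}
The edges $ua$ and $bw$ are not $R$-compatible, since $a$ and $b$ have degree two in $F-R$. Neither is $v_{2i-1}v_{2i}$, since its deletion leaves $\{v_1,v_3,\dots,v_{2i-1}\}$ with surplus zero. All other edges are listed, and the entries are read off from the definitions of the chords.
\end{proof}

\subsection{Three Theorems and a Proof Sketch}

From now on $J$ is a fixed simple $R$-brick. An edge $e$ of an $R$-graph $F$ is {\it good} if it is $R$-compatible and $J\preceq F-e$.

\begin{thm}{\sc [Good Edge Theorem]}\label{thm:good}
Let $F$ be an $R$-graph of minimum degree at least three with $J\preceq F$. If $F$ is not isomorphic to $J$, then $F$ has a good edge.
\end{thm}

\begin{thm}{\sc [Good Thin Edge Theorem]}\label{thm:thin}
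If a simple $R$-brick has a good edge that lies in no $R$-configuration, then it has a good thin edge that lies in no $R$-configuration.
\end{thm}

\begin{thm}{\sc [Configuration Theorem]}\label{thm:conf}
If no good edge of a simple $R$-brick is strictly thin, then each good thin edge lies in an $R$-configuration.
\end{thm}

The last two theorems give part (i) of Theorem~\ref{thm:main}. For part (ii), we carry out (E1)--(E3) as far as possible without losing $J$. Part (i) and the lemmas on remnants will show that the resulting graph has no good edge. By the Good Edge Theorem, it is $J$.

\section{$R$-minors}\label{sec:minors}

\subsection{Models and Contractions}

A {\it model} of $J$ in $F$ is a conformal subgraph that contains $R$ and arises from $J$ by bi-splittings. A model is simple and matching covered, and no middle vertex is a root.

\begin{lem}\label{lem:model}
The relation $\preceq$ is transitive. If $J\preceq F$, then $F$ has a model of $J$.
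\end{lem}
\begin{proof}
The conformal subgraphs containing $R$ are obtained by deleting edges outside $R$ and pairs of adjacent nonroot vertices. Suppose that such a deletion follows the bicontraction of a vertex $v$ with neighbours $p$ and $q$. The two steps commute, unless the deleted pair consists of the contraction vertex and a neighbour $r$. In that case $r$ is adjacent to $p$, say, and we may delete $\{r,p\}$ and $\{v,q\}$ instead of performing the two steps. So all deletions can be done first, without adding bicontractions. This proves transitivity.

Now obtain $J$ with as few bicontractions as possible, doing the deletions first. No bicontracted vertex $v$ has a neighbour $p$ of degree one, since we could delete $\{v,p\}$ instead. So each bicontraction reverses a bi-splitting.
\end{proof}

Consequently, if $J\preceq F$ then some perfect matching of $F$ contains $R$, and deleting one of two parallel edges of $F$ does not destroy $J$.

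\begin{lem}{\sc [Contraction Lemma]}\label{lem:contract}
Let $X$ be a free set of surplus one in an $R$-graph $F$, and let $Z:=X\cup N(X)$. Then $Z$ contains at most one root, $F/Z$ is an $R$-graph, and $F/Z\preceq F$. Moreover, if $J\preceq F$ then $J\preceq F/Z$.
\end{lem}
\begin{proof}
A perfect matching containing $R$ matches $X$ to nonroot vertices, so $N(X)$ has at most one root. Hence $\partial(Z)$ is tight in both $F$ and $F-R$, and $F/Z$ is an $R$-graph.

A theorem of Lov\'asz \cite[Section 1.3]{lp} says that if all nonempty subsets of $X$ have positive surplus, then some forest has degree two at each vertex of $X$. By counting edges, such a forest is a spanning tree of $F[Z]$. Deleting the other edges of $F[Z]$ and bicontracting the vertices of $X$ shows that $F/Z\preceq F$.

For the last assertion, we first show that $J\preceq\Gamma/Z$ whenever $\Gamma$ arises from $J$ by bi-splittings and $Z=X\cup N(X)$ for a free set $X$ of surplus one in $\Gamma$. Note that free sets have positive surplus in $\Gamma$, as it is matching covered and nonbipartite. We use induction on the number of bi-splittings. For $\Gamma=J$ there is no such $X$. Otherwise, let $v$ be the last middle vertex, and obtain $\Gamma'$ by bicontracting it.
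\begin{itemize}
\item Suppose that $v\notin Z$. At most one neighbour of $v$ is in $Z$, since otherwise $X+v$ has surplus zero. So $X$ has surplus one in $\Gamma'$, and $\Gamma'/Z$ is a bicontraction of $\Gamma/Z$.
\item Suppose that $v$ and both its neighbours are in $Z$. Then $\Gamma/Z=\Gamma'/Z'$, where $Z'$ is the image of $Z$.
\item Otherwise $v\in N(X)$, and its neighbours are $p\in X$ and $q\notin X$. Put $Z':=Z-\{p,v\}$. Then $\Gamma'/Z'$ is $\Gamma/Z$ with $vq$ replaced by one or more parallel edges.
\end{itemize}
In the last two cases, $Z'$ is a single vertex or comes from a free set of surplus one in $\Gamma'$. So $J\preceq\Gamma/Z$ in each case.

Now let $\Gamma$ be a model of $J$ in $F$, and let $M$ be a perfect matching of $F-V(\Gamma)$. If $M$ meets the tight cut $\partial(Z)$, then no edge of $\Gamma$ does. As $\Gamma$ is connected and has four roots, it then avoids $Z$ and is a model in $F/Z$. Otherwise, $M$ pairs off $Z-V(\Gamma)$. Then $Z':=Z\cap V(\Gamma)$ is a single vertex or comes from a free set of surplus one in $\Gamma$, and $\Gamma/Z'$ is a conformal subgraph of $F/Z$. Hence $J\preceq\Gamma/Z'\preceq F/Z$.
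\end{proof}

Let $e$ be an $R$-compatible edge of a simple $R$-brick $G$. A cubic end of $e$ is not a root, and the retract of $G-e$ is obtained by bicontracting the cubic ends. By the lemma, this retract is an $R$-graph, and it has $J$ as an $R$-minor if and only if $e$ is good.

\subsection{Proof of the Good Edge Theorem}

Let $\Gamma$ be a model of $J$ in $F$. Then $\Gamma-R$ consists of a matching covered graph $\Gamma_0$ and four disjoint even paths, called {\it tails}. Each tail joins a root to $\Gamma_0$, meets $\Gamma_0$ only in its last vertex, and may have length zero. Indeed, this holds for $J$, and each bi-splitting either bi-splits a vertex of $\Gamma_0$ or lengthens a tail by two.

Let $M$ be the perfect matching of $F-V(\Gamma_0)$ formed by alternate edges of the tails and a perfect matching of $F-V(\Gamma)$. Form a digraph $D$, with loops allowed, as follows. Direct the edges outside $R\cup M\cup E(\Gamma_0)$ from $A$ to $B$, contract the edges of $M$, and shrink $\Gamma_0$ to a node $r$. By (F4), $D$ is strongly connected. The tails of the roots in $A$ become directed paths leaving $r$, the {\it out-tails}. The other two become directed paths entering $r$, the {\it in-tails}.

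Extend the out-tails to a spanning out-arborescence $T^+$, and the in-tails to a spanning in-arborescence $T^-$, both rooted at $r$. Any arc $e$ outside $T^+\cup T^-$ is good: $D-e$ is strongly connected, so $F-R-e$ is matching covered, and $\Gamma$ is a model in $F-e$. Put $m:=|M|$. Since $T^+\cup T^-$ has at most $2m$ arcs, we may assume that $D$ has at most $2m$ arcs.

If $m=0$, then $F=\Gamma$. As $F$ has no vertex of degree two, $F$ is $J$, which is excluded. So $m\ge1$. Let $\tau$ be the number of in-tails of positive length. Each node other than $r$ has in-degree at least two, except that the $\tau$ nodes at which these tails start may have in-degree one. The in-degree of $r$ is at least $\max(\tau,1)$. Hence $D$ has exactly $2m$ arcs, $\tau\ge1$, and every arc entering $r$ lies on an in-tail. By symmetry, some out-tail has positive length.

Take a shortest directed path $\Pi$ from the out-tail nodes other than $r$ to the in-tail nodes other than $r$. These sets are disjoint, so $\Pi$ has an arc. It avoids $r$, which can be entered only from an in-tail node. Therefore $\Pi$ forms an out-arborescence with the out-tails, and an in-arborescence with the in-tails. We may thus choose $T^+$ and $T^-$ so that both contain $\Pi$. Their union then has fewer than $2m$ arcs, and misses an arc of $D$. \qed

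\section{$R$-thin Edges}\label{sec:thin}

Throughout this section, $G$ is a simple $R$-brick. Each statement has a mirror image in which $A$ and $B$ are exchanged.

\subsection{The Sides of an $R$-compatible Edge}

Let $e=st$ be $R$-compatible, with $s\in A$ and $t\in B$. By Proposition~\ref{prop:free}, a free subset of $A$ with surplus one in $H-e$ contains $s$, and $t$ is not its neighbour in $H-e$. Surplus is submodular, so the union of two such sets is another.

\begin{Not}
We let $X(e)$ be the largest free subset of $A$ with surplus one in $H-e$, or the empty set if there is none. The set $Y(e)\subset B$ is defined likewise. These are the two {\it sides} of $e$. Their neighbourhoods in $H-e$ are $P(e)$ and $Q(e)$, respectively, and $Z(e)$ is the union of the four sets.
\end{Not}

In the language of \cite{k}, $P(e)$ and $Q(e)$, when nonempty, are barriers of $G-e$. Each contains at most one root. Also $t\notin P(e)$ and $s\notin Q(e)$.

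\begin{lem}\label{lem:sides}
Write $X,Y,P,Q$ for the sets of $e$, and suppose that $X\ne\emptyset$.
\begin{enumerate}[(i)]
\item In $H-e$, each vertex of $A-X$ has a neighbour outside $P$, and at least two if it is not a root.
\item $|X\cap Q|=|Y\cap P|$ and $N_{H-e}(Y-P)=Q-X$.
\item $X$ is disjoint from each $R$-configuration that does not contain $e$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from (F1) and the maximality of $X$.

For (ii), we may assume that $Y\ne\emptyset$. The set $Y-P$ contains $t$, and its neighbours in $H-e$ lie in $Q-X$. Hence $|Q-X|\ge|Y-P|+1$; that is, $|X\cap Q|\le|Y\cap P|$. By symmetry, equality holds.

For (iii), let $v_j$ be the first vertex of the spine that lies in $X$. Then $j\ge3$, and $v_{j-2}$ and $v_j$ have two common neighbours in the configuration. Both are in $P$. Since $v_{j-2}$ is cubic in $G$, this contradicts (i).
\end{proof}

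Part (ii) of the next lemma is essentially Kothari's description of $R$-thin edges by barriers~\cite{k}.

\begin{lem}\label{lem:project}
\begin{enumerate}[(i)]
\item Let $F$ be $G-e$, or $G-e-f$ for an edge $f$ not adjacent to $e$. Suppose that bicontracting the cubic ends of $e$ turns $F$ into an $R$-brick. Then any free subset of $A$ with surplus at most one in $F$ lies in $\{s,z\}$ for some neighbour $z\ne s$ of $t$. It contains $s$ only if $s$ is cubic, and $z$ only if $t$ is cubic.
\item The edge $e$ is thin if and only if each of its sides has at most one vertex.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Remove $s$ from the set if $s$ is cubic. If $t$ is cubic and the set contains both its neighbours in $F$, replace them by their contraction vertex; if it contains just one, remove that one. The resulting set has surplus at most one in the $R$-brick, so it is empty.

(ii) Suppose that $e$ is thin and $|X(e)|\ge2$. By (i), $X(e)$ contains a neighbour of $t$ other than $s$, whereas $t\notin P(e)$.

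Conversely, suppose that $e$ is not thin. Then the retract of $G-e$ has a free set of surplus one, say in $A$. If it contains the contraction vertex of $t$, replace that vertex by the two neighbours of $t$. If it is adjacent to the contraction vertex of $s$, add $s$. We obtain a free set of surplus one in $H-e$ with a vertex other than $s$. So $|X(e)|\ge2$.
\end{proof}

\subsection{Exchanging Edges}

A {\it candidate} for $e$ at a vertex $x$ of one of its sides is an edge $f$ incident with $x$ such that $H-e-f$ is matching covered. To find candidates we use a lemma of Lov\'asz and Vempala; see \cite[Lemma 2.3]{k}.

\begin{lem}\label{lem:lv}
Let $F[A,B]$ be bipartite and matching covered, and let $x\in A$ have degree at least three. Let $xy_1,\dots,xy_r$ be edges such that no $F-xy_i$ is matching covered. Then there are pairwise disjoint sets $Y_i\subset B$ and pairwise disjoint sets $X_i\subseteq A-x$ with $y_i\in Y_i$, $|X_i|=|Y_i|$ and $N(Y_i)=X_i+x$.
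\end{lem}

\begin{lem}\label{lem:cand}
Let $X:=X(e)$ and $x\in X$.
\begin{enumerate}[(i)]
\item If $x\ne s$, there is a candidate at $x$.
\item If $x$ has degree at least three in $H-e$, then each $4$-cycle of $H-e$ through $x$ contains a candidate at $x$.
\item Suppose that $X=\{s,x\}$ with $x\ne s$, and that $N(s)=\{t,y,y'\}$. If $y'$ is not a cubic root, then $xy'$ is a candidate.
\end{enumerate}
\end{lem}
\begin{proof}
Obtain $F$ from $H-e$ by shrinking the complement of $X\cup P(e)$ to a vertex $c$. By (F3), an edge $f$ at $x$ is a candidate if $F-f$ is matching covered.

If (i) fails, Lemma~\ref{lem:lv} gives at least three pairs $X_i,Y_i$ in $F$. At most one $X_i$ contains $c$, and at most one $Y_i$ contains a root. As $t\notin P(e)$, some $Y_i$ is then a free set of surplus one in $H$. This is impossible.

Part (ii) is immediate from Lemma~\ref{lem:lv}, applied to $H-e$.

In (iii), write $P(e)=\{y,y',y''\}$. The vertex $x$ is adjacent to all three, and both $y'$ and $y''$ have neighbours in $A-X$. So $s\,y\,x\,y''c\,y's$ is a Hamilton cycle of $F-xy'$, and this graph is matching covered.
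\end{proof}

By Lemma~\ref{lem:sides}(ii), we may define
\[ \mu(e):=|X(e)|+|Y(e)-P(e)|=|X(e)-Q(e)|+|Y(e)|. \]
Minimizing $\mu$ plays the role that maximizing the rank plays in \cite{clm06,k}.

\begin{lem}{\sc [Exchange Lemma]}\label{lem:exchange}
Let $e$ be good, and let $f=xy$ be a candidate at $x\in X(e)$. Then $f$ is good, and:
\begin{enumerate}[(i)]
\item $X(f)\subseteq X(e)-s$ and $Y(f)-P(e)\subseteq Y(e)$;
\item $\mu(f)\le\mu(e)$;
\item if $\mu(f)=\mu(e)$, then both sides of $f$ are nonempty; if also $Y(e)\ne\emptyset$, then $Z(f)=Z(e)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $X,Y,P,Q$ for the sets of $e$, and put $F:=H-e-f$. As $F$ is matching covered, $N_F(X)=P$, and $X$ can be matched in $F$ onto any $|X|$ vertices of $P$. So a perfect matching of $G-e$ containing $R$ can be altered to avoid $f$. Thus $G-e-f$ and $G-f$ are $R$-graphs. Shrinking $X\cup P$ gives the same graph in $G-e$ as in $G-e-f$. By the Contraction Lemma, $f$ is good. Write $X',Y',P',Q'$ for its sets. By (F1), $N_F(X')=P'$ and $N_F(Y')=Q'$.

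If $X'\neq\emptyset$, then $x\in X\cap X'$. So $X\cup X'$ has surplus one in $F$, and also in $H-e$ because $y\in P$. Hence $X'\subseteq X$ and $P'\subseteq P$. Since $t\notin P$, we get $s\notin X'$. If $Y'=\emptyset$, then $\mu(f)=|X'|<\mu(e)$, and we are done.

Let $Y'\ne\emptyset$. The set $X-Q'$ contains $x$, and $N_F(X-Q')\subseteq P-Y'$. Its surplus is positive, so
\begin{equation}\label{eq:cross}
|Y'\cap P|\le|X\cap Q'|.
\end{equation}
Also $N_F(Y'-P)\subseteq Q'-X$, and $|Q'-X|\le|Y'-P|+1$ by \eqref{eq:cross}. So $Y'-P$, if nonempty, has surplus one and neighbourhood $Q'-X$ in $F$. The same holds in $H-e$, since $y\in P$. Hence $Y'-P\subseteq Y$, which completes (i). Now
\[ \mu(f)=|X'-Q'|+|Y'\cap P|+|Y'-P|\le|X-Q'|+|X\cap Q'|+|Y-P|=\mu(e). \]

Suppose that equality holds. Then $x\in X-Q'\subseteq X'$ and $Y'-P=Y-P$. Moreover \eqref{eq:cross} is an equality, so $P-Y'=N_F(X-Q')\subseteq P'$. It follows that $P'\cup Y'=P\cup Y$ and $X'\cup Q'=X\cup Q'$. If $Y\ne\emptyset$, then $t\in Y-P$, and $Q'-X=N_{H-e}(Y-P)=Q-X$. This proves (iii).
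\end{proof}

\subsection{Proof of the Good Thin Edge Theorem}

Let $\mathcal E$ be the nonempty set of good edges that lie in no $R$-configuration. Suppose that none is thin, so that each has a side with two or more vertices. By Lemmas~\ref{lem:sides}(iii) and~\ref{lem:exchange}, every candidate for a member of $\mathcal E$ is in $\mathcal E$.

Let $\mathcal E_0$ consist of those members that minimize $\mu$ over $\mathcal E$ and have both sides nonempty. By Lemmas~\ref{lem:cand}(i) and~\ref{lem:exchange}, $\mathcal E_0$ is nonempty, and
\begin{equation}\label{eq:closed}
\text{every candidate $f$ for an edge $e\in\mathcal E_0$ lies in $\mathcal E_0$ and satisfies $Z(f)=Z(e)$.}
\end{equation}
Among all sides with at least two vertices of members of $\mathcal E_0$, choose a smallest. Adjust notation so that it is $X=X(e)$, where $e=st$, and write $Y,P,Q$ for the other sets of $e$.

Call a vertex of $P$ {\it exposed} if it is a root or has a neighbour outside $Z(e)$. Removing the exposed vertices from $P\cup Y$ leaves a free set, containing $t$, whose neighbours lie in $X\cup Q$. Since $|X\cup Q|=|P\cup Y|$, at least two vertices are exposed. For $g\in\mathcal E_0$, the vertices of $Y(g)$ are not roots and have all their neighbours in $Z(g)$. Therefore
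\begin{equation}\label{eq:exposed}
\text{if $g\in\mathcal E_0$ and $Z(g)=Z(e)$, then $P(g)$ contains every exposed vertex.}
\end{equation}

\begin{Claim}\label{claim:special}
We may write $X=\{s,x\}$, $N(x)=\{y,y_1,y_2\}$ and $N(s)=\{t,y,y_1\}$, where $xy$ is the only candidate at $x$, the vertices $y_1$ and $y_2$ are exposed, and $y_1$ is a cubic root.
\end{Claim}
\begin{proof}
Let $x\in X-s$, and let $f=xy$ be any candidate at $x$. The set $X(f)$ is nonempty and smaller than $X$, so $X(f)=\{x\}$. Thus $x$ is cubic and $P(f)=N(x)-y$. By \eqref{eq:closed} and \eqref{eq:exposed}, there are exactly two exposed vertices $y_1,y_2$, and $N(x)=\{y,y_1,y_2\}$. In particular, neither $xy_1$ nor $xy_2$ is a candidate.

By Lemma~\ref{lem:cand}(ii), $x$ is the only common neighbour of $y_1$ and $y_2$. As $x$ was arbitrary in $X-s$, we get $X=\{s,x\}$ and $P=\{y,y_1,y_2\}$. The vertex $s$ has at least two neighbours in $P$, so we may assume that $N(s)=\{t,y,y_1\}$. By Lemma~\ref{lem:cand}(iii), $y_1$ is a cubic root.
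\end{proof}

Put $f:=xy$. Since $Z(f)=Z(e)$ and $P(f)=\{y_1,y_2\}$, the side $Y(f)$ contains $y$ and $t$.

\begin{Claim}
The only candidate for $f$ at a vertex of $Y(f)-y$ is $e$.
\end{Claim}
\begin{proof}
Let $h\ne e$ be such a candidate. Its end in $B$ is none of $y,y_1,y_2$, so $h$ is incident with neither $x$ nor $s$. By \eqref{eq:closed} and \eqref{eq:exposed}, $y_1,y_2\in P(h)$. Lemma~\ref{lem:sides}(i) now gives $x\in X(h)$. Hence $y\in P(h)$, and the same lemma gives $s\in X(h)$.

The vertex $s$ has degree three in $H-h$ and lies on the $4$-cycle $s\,y\,x\,y_1s$. Since $y_1$ has degree two in $H$, Lemma~\ref{lem:cand}(ii) shows that $g:=sy$ is a candidate for $h$. As before, $y_1,y_2\in P(g)$, so $x\in X(g)$ and $y\in P(g)$. But $y$ is an end of $g$, a contradiction.
\end{proof}

By Lemma~\ref{lem:cand}(i), it follows that $Y(f)=\{y,t\}$ and that $e$ is a candidate for $f$ at $t$. So $Y(f)$ is also a smallest side, and the mirror image of Claim~\ref{claim:special} applies to it. We find that $y$ and $t$ are cubic, and that they have a common neighbour $z$ that is a cubic root. The spine $t\,z\,y\,s\,y_1x$, with the chords $e$ and $f$, is then an $R$-configuration. This contradicts $e\in\mathcal E$. \qed

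\section{Parallel Edges in Retracts}\label{sec:parallel}

In this section we prove the Configuration Theorem. Its cases follow those of the $R$-biwheel and $R$-ladder Theorems of \cite{kc}, and Lemma~\ref{lem:parallel} adapts lemmas of \cite{clm08,kc}. We give full proofs because our hypothesis concerns good edges only.

\subsection{Fans}

Let $e=y_1z_1$ be a good thin edge of a simple $R$-brick $G$, and let $G'$ be the retract of $G-e$. If $y_1$ is cubic, its other neighbours are denoted by $y_0$ and $y_2$; likewise for $z_1$. By symmetry we take $y_1\in A$.

A {\it fan} of $e$ at a cubic end $y_1$ is a pair of edges $y_0w,y_2w$ with $w\ne y_1$, and $w$ is its {\it apex}. Two edges are parallel in $G'$ precisely when they form a fan, or when both ends of $e$ are cubic and they are disjoint edges between $\{y_0,y_2\}$ and $\{z_0,z_2\}$.

An apex $w$ is never cubic. If $w$ is untouched by the bicontractions, then in $G'$ it has three distinct neighbours and two parallel edges. Otherwise $w$ is adjacent to $z_1$, and if it were cubic then $\{w,y_1\}$ would be a free set of surplus one.

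We say that an edge is {\it pinned} if one of its ends is a cubic root.

\begin{lem}\label{lem:parallel}
Let $f$ and $g$ be parallel in $G'$, and suppose that $f$ is not pinned. Then $f$ is good. If $f$ is not thin, then both ends of $e$ are cubic and, up to symmetry, $f=y_0w$ and $g=y_2w$, where
\begin{equation}\label{eq:except}
w\notin\{z_0,z_2\},\qquad X(f)=\emptyset,\qquad Y(f)=\{y_0,z_1\},\qquad Q(f)=\{y_1,z_0,z_2\}.
\end{equation}
\end{lem}
\begin{proof}
The graph $G'-f$ is an $R$-brick, and $J\preceq G'-f\preceq G-f$. The edge $f$ is neither pinned nor adjacent to $e$, so $H-e-f$ has minimum degree at least two. By (F2) it is matching covered, and hence so is $H-f$. Thus $f$ is good.

Suppose that $f$ is not thin; say $|Y(f)|\ge2$. Apply Lemma~\ref{lem:project}(i) to $G-e-f$. Both ends of $e$ are cubic and, after relabelling, $Y(f)=\{y_0,z_1\}$. So $Q(f)=N(z_1)=\{y_1,z_0,z_2\}$, and $f=y_0w$ with $w\notin Q(f)$. This forces $g=y_2w$. The same lemma gives $X(f)\subseteq\{y_1,z_0,z_2\}$. As $w$ is not in this set, $X(f)$ is empty.
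\end{proof}

\subsection{Proof of the Configuration Theorem}

Assume that no good edge is strictly thin. Then every good thin edge has a cubic end and creates parallel edges in the retract. The three lemmas below cover all possibilities for $e$.

\begin{lem}\label{lem:biwheel}
If $e$ has exactly one cubic end, then $e$ is a chord of an $R$-configuration $W_k$ whose free corners are not cubic.
\end{lem}
\begin{proof}
Let $e=y_1u$, with $y_1$ cubic. Then $e$ has a fan at $y_1$. For any such fan, with apex $w$, Lemma~\ref{lem:parallel} shows that each of $y_0w$ and $y_2w$ is pinned, or good and thin. Hence $y_0$ and $y_2$ are cubic, and $y_iw$ is good and thin unless $y_i$ is a root. This observation applies to every good thin edge with one cubic end.

Fix an apex $w$. Take a longest path $\Pi$ of cubic vertices in $H$, with $y_1$ as an internal vertex, such that each vertex is joined to $u$ or $w$ by an edge of $H$, and this edge is good and thin for each internal vertex. The path $y_0y_1y_2$ qualifies.

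Let $v,v',v''$ be the first three vertices at one end of $\Pi$. By symmetry, let $v'$ be adjacent to $u$. Suppose that $v$ is not a root. The observation, applied to $v'u$, shows that $vw$ is good and thin. Applied to $vw$, it shows that the third neighbour $r$ of $v$ is cubic and shares a noncubic neighbour with $v'$. That neighbour must be $u$. By maximality, $r$ lies on $\Pi$, so it is the other end. But then $V(\Pi)\cap A$ is a free set of surplus one, which is impossible.

So both ends of $\Pi$ are roots. If they were in the same colour class, the vertices of $\Pi$ in that class would form a proper subset of it with surplus zero. Hence $\Pi$ is odd, and it is the interior of the desired configuration, whose free corners are $u$ and $w$.
\end{proof}

\begin{lem}\label{lem:ladder}
If $e$ has no fan, then $e$ is a rung of an $R$-configuration $L_k$, and both its ends are interior.
\end{lem}
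\begin{proof}
Both ends of $e$ are cubic, and $e$ is the middle rung of a copy of $L_2$. Take a largest ladder in $H$ such that $e$ is an inner rung and all inner rungs are good thin edges without fans. Denote its rungs, in order, by $p_iq_i$ for $0\le i\le k$, where $p_i\in A$.

Suppose that $f:=p_0q_0$ is not pinned. It is parallel to $p_2q_2$ in the retract of $G-p_1q_1$, so it is good and thin by Lemma~\ref{lem:parallel}. The apex of a fan of $f$ at $p_0$ would be a noncubic neighbour of $q_1$, hence $p_2$. The third neighbour of $p_0$ would then be the apex of a fan of $p_1q_1$. By symmetry, $f$ has no fan at all.

Therefore $p_0$ and $q_0$ are cubic, and their third neighbours are adjacent. By maximality, one of these neighbours is in the ladder; say $p_0$ is adjacent to $q_k$. Then $\{p_0,\dots,p_{k-1}\}$ is a free set of surplus one, which is impossible.

So $p_0q_0$ is pinned, and likewise $p_kq_k$. Say $p_0$ is a cubic root. If $q_k$ is a cubic root, we are done. Otherwise $p_k$ is one. Then $\{p_0,\dots,p_k\}$ has surplus zero, so the ladder is all of $H$, and $q_k$ is a cubic root after all.
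\end{proof}

\begin{lem}
If both ends of $e$ are cubic and $e$ has a fan, then $e$ lies in an $R$-configuration.
\end{lem}
\begin{proof}
Let $f=y_0w$ and $g=y_2w$ be any fan. We first show that, after relabelling,
\begin{equation}\label{eq:fan}
\text{$y_2$ is a cubic root, and $f$ is good and satisfies \eqref{eq:except}.}
\end{equation}

Suppose that $f$ is good and thin. By Lemma~\ref{lem:biwheel}, it is a chord of a configuration $W_k$ with noncubic free corners, one of which is $w$. The nonroot vertex $y_1$ is interior, so its neighbours are the other free corner and two neighbours of $w$. As $z_1$ is cubic, the other free corner is $y_2$, and $w\in\{z_0,z_2\}$. By Lemma~\ref{lem:parallel}, $g$ is then a good thin edge with no cubic end, a contradiction.

The same applies to $g$. So each of $f$ and $g$ is either pinned, or good and as in \eqref{eq:except}. They are not both pinned, as $P(e)$ has at most one root. They are not both as in \eqref{eq:except}, since $\{y_0,y_2,z_1\}$ would then be a free set with neighbourhood $\{y_1,z_0,z_2,w\}$. This proves \eqref{eq:fan}.

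In particular, the apex of a fan at one end of $e$ is not adjacent to the other end. So $y_0$ is not adjacent to both $z_0$ and $z_2$, and by \eqref{eq:except} we may assume that $N(y_0)=\{w,y_1,z_0\}$. If $z_0$ is a cubic root, then the spine $z_1z_0y_0y_1y_2w$, with the chords $e$ and $f$, is an $R$-configuration.

Otherwise, $h:=z_0z_1$ is a candidate for $f$ at $z_1$, by Lemma~\ref{lem:cand}(iii). By the Exchange Lemma, $h$ is good, $Y(h)\subseteq\{z_1\}$, and $X(h)\subseteq Q(f)=\{y_1,z_0,z_2\}$. Since $z_1\notin P(h)$, we get $X(h)\subseteq\{z_0\}$. So $h$ is thin. If Lemma~\ref{lem:biwheel} or Lemma~\ref{lem:ladder} applies to $h$, then $z_1$ is interior to an $R$-configuration, which therefore contains $e$.

It remains to rule out that $z_0$ is cubic and $h$ has a fan. There is no fan at $z_1$, since all neighbours of $y_1$ are cubic. So the fan is at $z_0$. Write $N(z_0)=\{z_1,y_0,u\}$. The apex is a noncubic neighbour of $y_0$, hence $w$. By \eqref{eq:fan}, applied to $h$, the vertex $u$ is a cubic root, so $N_H(u)=\{z_0,w\}$. As $N_H(y_2)=\{y_1,w\}$, the set $\{y_0,y_2,u\}$ has three elements and surplus zero. It omits $z_1$, contrary to (F1).
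\end{proof}

This completes the proof of Theorem~\ref{thm:conf}. \qed

\section{The $R$-Splitter Theorem}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}

By the remark after the Contraction Lemma, the hypothesis says that no good edge of $G$ is strictly thin. Theorems~\ref{thm:conf} and~\ref{thm:thin} now give (i).

For (ii), consider the $R$-graphs that arise from $G$ by step (E1) and have $J$ as an $R$-minor. The graph $G$ is one of them. Let $G_1$ be one with the fewest edges.

\begin{Claim}\label{claim:G1}
Every good edge of $G_1$ is the edge of a remnant $W_0$.
\end{Claim}
\begin{proof}
A good edge outside the remnants is good in $G$ by Lemma~\ref{lem:replace}, contrary to (i). If a good edge lies in a remnant other than $W_0$, then Lemma~\ref{lem:table} and the Contraction Lemma let us replace that remnant by a smaller one, retaining an $R$-graph that contains $J$. A remnant of a remnant of $K$ is a remnant of $K$, so this contradicts the choice of $G_1$.
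\end{proof}

Roots have degree at least three in any $R$-graph. By Proposition~\ref{prop:disjoint}(i), a nonroot free corner has an edge outside its configuration, and hence has one outside its remnant in $G_1$. So a vertex of degree two in $G_1$ is a free corner of a remnant $W_1$.

Suppose that $u$ is such a vertex, with neighbours $a$ and $u'$. Bicontracting $u$ yields an $R$-graph that contains $J$. The contraction vertex is a root, and its degree, ignoring $R$, equals that of $u'$. It takes part in no later bicontraction, as the vertex bicontracted would have two roots as neighbours. Thus the retract $G_2$ of $G_1$ is obtained by shrinking disjoint triples of this kind. It is an $R$-graph of minimum degree at least three, and $J\preceq G_2$.

Among the edges $ab$ of the remnants $W_0$ and $W_1$, delete a maximal set such that the resulting graph $G_3$ is an $R$-graph with $J\preceq G_3$. Only roots lose edges, so $G_3$ has minimum degree at least three.

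\begin{Claim}
$G_3$ has no good edge.
\end{Claim}
\begin{proof}
Let $e$ be a good edge of $G_3$. By maximality, it is not one of the edges $ab$ above. It is also good in $G_2$, so its ends have degree at least three in $H_2$. If an end of $e$ is the contraction vertex of a triple $\{a,u,u'\}$, then its corresponding end in $G_1$ is $u'$, because $e\ne ab$. The triples containing $b$ are symmetric. Hence both ends of $e$ have degree at least three in $H_1$.

By (F2), $H_1-e$ is matching covered. Also $J\preceq G_2-e\preceq G_1-e$. So $e$ is good in $G_1$, contrary to Claim~\ref{claim:G1}.
\end{proof}

By the Good Edge Theorem, $G_3$ is isomorphic to $J$. Hence $G$ is an elongation of $J$. \qed

\subsection{Recovering the Eleven Families}

We now deduce Theorem~\ref{thm:kc}. Let $G$ be a simple $R$-brick without strictly $R$-thin edges, and let $e$ be $R$-compatible. In $G-e$, apply the Contraction Lemma for as long as there is a free set of surplus one, and then discard parallel edges. This gives a simple $R$-brick $J\preceq G-e$. By Theorem~\ref{thm:main}(i), {\it every $R$-compatible edge of $G$ lies in an $R$-configuration}. By Theorem~\ref{thm:clm}, we may assume that $G$ has a configuration $K_1$. If there is a second, call it $K_2$.

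If a free corner is a root, then its configuration spans $G$. The only possible further edge of $H$ joins the free corners, and it would be $R$-compatible. So $G$ has the form (N1).

Suppose that two configurations share a free corner, say $u_1=u_2$. The set $T:=B-V(K_1\cup K_2)$ contains no root. Its neighbours lie in $(A-V(K_1\cup K_2))\cup\{w_1,w_2\}$, a set of size $|T|+1$. So $T$ is empty, $w_1=w_2$, and $K_1\cup K_2$ spans $G$. An edge $u_1w_1$ would again be $R$-compatible, so $G$ has the form (N3).

Otherwise, obtain $G'$ by replacing each $K_i$ with $W_0$, whether or not this is a remnant, and call the new edge $g_i$. A perfect matching of $H$ matches both or neither of $u_i,w_i$ into the interior of $K_i$, so $H'$ is matching covered. Free sets of $G'$ have the same neighbours as in $G$, so $G'$ is an $R$-brick.

An $R$-compatible edge of $G'$ other than the $g_i$ would be $R$-compatible in $G$. Indeed, the spines are odd paths, and each $K_i-a_i-b_i$ has a perfect matching. So there is no such edge, and in particular $G'$ is simple. Delete the edges $g_i$, one at a time, for as long as one is $R$-compatible. Free sets are unaffected, so we reach an $R$-brick without $R$-compatible edges. It is $K_4$ or $\overline{C_6}$.

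In the first case $G'=K_4$, and $G$ has the form (N2) or (N4). In the second case, the two nonroot vertices $p\in A$ and $q\in B$ are adjacent, and $H'-pq$ has a Hamilton cycle. So $H-pq$ is matching covered. Moreover, $R\cup\{pu_1,qw_1\}$ extends to a perfect matching of $G$: use alternate edges of the spine of $K_1$, and a perfect matching of $K_2-a_2-b_2$ if $K_2$ exists. Thus $pq$ is an $R$-compatible edge of $G$ outside the configurations, a contradiction. \qed

\subsection{Elongations Cannot Be Avoided}

Every pair of a configuration and a remnant gives rise to an exception in Theorem~\ref{thm:main}. Let $K$ be $L_k$ or $W_k$ with $k\ge2$, let $K'$ be a remnant of $K$, and let $m>6k+6$. In $K_{m,m}$, replace an edge $uw$ by a copy of $K$ with free corners $u$ and $w$. Add $\alpha=aa'$ and $\beta=bb'$, where $a'\in A-w$ and $b'\in B-u$ are vertices of $K_{m,m}$. Call the result $G$, and construct $J$ from $K'$ in the same way.

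\begin{prop}\label{prop:sharp}
The graphs $G$ and $J$ are simple $R$-bricks, $J\preceq G$, and no good edge of $G$ is strictly thin.
\end{prop}
\begin{proof}
The graph $H$ is matching covered by (F1) and (F2). Let $X\subset A$ be free. Each $v_j\in X$ has its own neighbour $v_{j-1}$, which is interior. If $X\not\subseteq V(K)$, then $X$ has at most $m-2$ other vertices and $m$ other neighbours. If $X\subseteq V(K)$, then the last vertex of $X$ on the spine has a further neighbour that is later on the spine or outside $K$. Unless this vertex is $w$, which has $m-1$ such neighbours, the chord at the first vertex of $X$ supplies another. By symmetry and Proposition~\ref{prop:free}, $G$ is a brick. The same argument applies to $J$, and $J\preceq G$ by Lemma~\ref{lem:replace}.

No edge of $K$ is strictly $R$-thin, by Lemmas~\ref{lem:table} and~\ref{lem:project}(ii). Suppose that an edge $e$ of $K_{m,m}-uw$ is good. The vertices of $J$ are obtained by shrinking disjoint connected subgraphs of $H-e$, each of odd order. In $J-R$ there are $2m$ vertices of degree at least $m$. Fewer than $m$ edges meet vertices outside $K_{m,m}$, so each of these $2m$ subgraphs contains a vertex of $K_{m,m}$, and hence exactly one. The edge $e$ has an end $x\notin\{u,w\}$. All neighbours of $x$ in $H$ are vertices of $K_{m,m}$, so the subgraph containing $x$ is $x$ alone. But $x$ has degree $m-1$ in $H-e$, a contradiction.
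\end{proof}

Exceptions remain even if the retract is allowed to have parallel edges.

\begin{prop}\label{prop:nothin}
There are simple $R$-bricks $J$ and $G$ such that $J$ is a proper $R$-minor of $G$, but $J\not\preceq G-e$ for every $R$-thin edge $e$.
\end{prop}
\begin{proof}
Let $m>18$. In $K_{m,m}$, delete an edge $u'w'$, where $u'\in A$. Add a disjoint copy of $L_2$ and the edges $uu'$, $ww'$, $\alpha=aa'$ and $\beta=bb'$, where $a'\in A-u'$ and $b'\in B-w'$ are vertices of $K_{m,m}$. As above, Proposition~\ref{prop:free} shows that the result $G$ is an $R$-brick. Replacing $L_2$ by $W_1$ and retracting gives the $R$-brick $J:=K_{m,m}+u'a'+w'b'$.

The argument of Proposition~\ref{prop:sharp} shows that no edge of $K_{m,m}-u'w'$ is good. The edges $uu'$ and $ww'$ form a cut of $H$, so they are not $R$-compatible. The chords of $L_2$ are not thin, since their deletion leaves $\{v_3,v_5\}$ or $\{v_0,v_2\}$ with surplus one. By Lemma~\ref{lem:table}, only the middle rung remains.

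Deleting this rung and retracting leaves the path $u'b\,a\,w'$ in place of $u'w'$, with $a$ and $b$ roots. If $J$ were an $R$-minor of this graph, each of the subgraphs that we shrink would contain exactly one vertex of $K_{m,m}$ and at most one root. The one containing $a$ would then have vertex set $\{a,w'\}$, which is not odd.
\end{proof}

\end{document}
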